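# Diffusions at infinity: timed covers, compactifications, and the exact curvature–volume threshold for the Feller property

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-M. Li used weak uniform covers to give sufficient conditions for non-explosion, for the Feller property, and for a diffusion to extend to a compactification. We replace them by a necessary and sufficient cover condition. We use it to extend the Donnelly–Li theorem on compactifications to unbounded curvature, at the optimal scale. We then determine exactly which radial lower bounds on the Ricci curvature and on the volume of unit balls force the Feller property. If unit balls do not collapse, Hsu's critical curvature growth $r^2$ becomes $r^4$ in dimensions at least three and $\exp(r^2)$ in dimension two.

## 1. Introduction

Manifolds are connected, noncompact and without boundary. A *diffusion* is a strong Markov process $X$ with continuous paths up to its lifetime $\zeta$, such that $X_t\to\infty$ as $t\uparrow\zeta$ when $\zeta<\infty$. Its semigroup is $P_t$. We write $\tau_U=\inf\{t<\zeta:X_t\notin U\}$, with $\inf\emptyset=\infty$.

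The diffusion is *conservative* if $\zeta=\infty$ almost surely. It is *Feller* if $P_tf$ vanishes at infinity for all $f\in C_0(M)$.

Let $\overline M=M\cup\partial M$ be a Hausdorff compactification. The diffusion *extends to* $\overline M$ if it is conservative and
$$\lim_{x\to\xi}\mathbb P_x(\tau_W\le t)=0$$
for all $\xi\in\partial M$, all open $W\ni\xi$ and all $t$. Then $P_tf(x)\to f(\xi)$ for every $f\in C(\overline M)$, which is Li's property $C_*$. For the one-point compactification this gives the Feller property.

Given $D:M\times M\to[0,\infty]$, we say that *$D$-balls converge in* $\overline M$ if, for all $\xi$ and $W$ as above and all $R$, we have $\{y:D(x,y)\le R\}\subset W$ when $x$ is close enough to $\xi$.

Riemannian manifolds $(M,g)$ are complete, of dimension $n\ge2$, with volume $\mu$ and base point $o$. Put $\rho=d(o,\cdot)$ and $V(x,r)=\mu(B(x,r))$. Brownian motion has generator $\Delta$.

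### 1.1 Previous results

**Covers.** Li [Li], following Itô and Elworthy, considers covers with exit estimates $\mathbb P_x(\tau<t)\le Ct^2$ for $t<\delta_m$. Here $m$ is the position of the covering set in an exhaustion, $\delta_m$ is nonincreasing, and $\sum\delta_m=\infty$. She proves non-explosion (Theorem 2.4) and, for regular covers, the Feller property (Theorem 4.1). Extension to a general compactification (Theorem 3.2) requires constant $\delta_m$. For Lyapunov criteria see [Az, Cr].

**Compactifications.** Donnelly and P. Li [DL] proved that, when the Ricci curvature is bounded below, $C_*$ holds if and only if geodesic balls converge.

**The Feller property.** Hsu [Hs] proved that Brownian motion is Feller if
$$\operatorname{Ric}\ge-G(\rho)^2,\qquad G\text{ nondecreasing},\qquad\int^\infty \frac{dr}{G(r)}=\infty.$$
This is also the geometric corollary in [Li]. It is recorded as the best known Ricci condition in [PS], and it is sharp among conditions on curvature alone. See [Qi, KL] for versions with drift, and [PS] for model manifolds and comparison theorems. Davies [Da] approached the Feller property through Gaussian heat kernel bounds.

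For conservativeness, Grigor'yan's volume test [Gr] and its capacity version [DHLZ] require no curvature bound. They do not give the Feller property.

### 1.2 New results

A *timed cover* is a sequence $(U_i^0,U_i,w_i)$, with open sets $U_i^0\subset U_i$, $\bigcup U_i^0=M$, and $0<w_i\le1$, such that
$$\mathbb E_xe^{-\tau_{U_i}}\le e^{-w_i}\qquad(x\in U_i^0).\tag{1}$$
As in [Li], we require that the process started in $U_i^0$ cannot explode before leaving $U_i$. This is automatic when $U_i$ is relatively compact.

A *step* from $x\in U_i^0$ to $y\in\overline{U_i}\subset M$ costs $w_i$. Let $D(x,y)$ be the infimum of the costs of finite chains of steps from $x$ to $y$. The cover is *complete* if every infinite chain of finite cost stays in a compact set.

**Theorem A.** *For any timed cover, $x\in M$ and $a>0$, outside an event of $\mathbb P_x$-probability at most $e^{-a}$,*
$$D(x,X_t)\le t+a+1\qquad\text{for all }t<\zeta.\tag{2}$$

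1. *If there is a complete timed cover, the diffusion is conservative.*
2. *If there is a complete timed cover whose $D$-balls converge in $\overline M$, the diffusion extends to $\overline M$.*

*Suppose that $x\mapsto\mathbb E_xe^{-\tau_U}$ is upper semicontinuous on $U$ for every relatively compact open $U$. Then the converse of 1 holds, and so does the converse of 2 for metrizable $\overline M$.*

The semicontinuity holds for stochastic differential equations with locally Lipschitz coefficients, by continuous dependence on the starting point. Theorem A is elementary. It contains Li's three theorems and allows variable times for every compactification.

For Brownian motion, define
$$s(x)=\max\{s\in(0,1]:\operatorname{Ric}\ge-s^{-2}\text{ on }B(x,6s)\},\qquad N(x,R)=1+\log\frac{V(x,R)}{V(x,s(x))}.$$
Call a continuous function $\sigma>0$ a *speed bound* if there is $C_0$ such that every $x$ has a radius $R\ge2s(x)$ with
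$$R+\frac{N(x,R)}R\le C_0\inf_{B(x,R)}\sigma.\tag{3}$$
Let $d_\sigma$ be the distance of the metric $\sigma^{-2}g$.

**Theorem B.**

1. *If $\sigma$ is a speed bound and $d_\sigma$-balls converge in $\overline M$, then Brownian motion extends to $\overline M$. In particular, it is conservative and Feller if $\sigma^{-2}g$ is complete.*
2. *The following are speed bounds:*
   - *$1/s$, on every manifold;*
   - *$G(\rho+6)$, if $\operatorname{Ric}\ge-CG(\rho)^2$ with $G\ge1$ continuous and nondecreasing;*
   - *$(1+\rho)^{\beta/2}$, if $\operatorname{Ric}\ge-C(1+\rho)^{2\beta}$ with $0\le\beta\le2$, and $V(x,R)\le e^{CR^2}V(x,1)$ for all $x$ and all $R\ge1$.*
3. *Let $G\ge1$ be smooth, nondecreasing and unbounded, with $G'=o(G^2)$ and $\int^\infty dr/G=\infty$. There are a manifold with $\operatorname{Ric}\ge-CG(\rho)^2$ and a compactification for which $C_*$ fails, although $d_\sigma$-balls converge for every positive continuous $\sigma=o(G(\rho))$.*

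With $\sigma=G(\rho+6)$, constant $G$ gives the sufficiency part of Donnelly–Li, and the one-point compactification gives Hsu's theorem. Part 3 shows that this scale is optimal.

Our main geometric result is the following. Let $G,\Psi:[0,\infty)\to[1,\infty)$ be nondecreasing; no other regularity is assumed. Let $\mathcal M_n(G,\Psi)$ be the class of complete $n$-manifolds such that, for some $C$ and all $x$,
$$\operatorname{Ric}_x\ge-CG(\rho(x))^2,\qquad V(x,1)\ge e^{-C\Psi(\rho(x))}.$$

**Theorem C.** *Put $G_n=G$ for $n\ge3$ and $G_2=\log G$. Brownian motion is Feller on every manifold in $\mathcal M_n(G,\Psi)$ if and only if*
$$\int_1^\infty\left(\frac1{G(r)}+\frac r{\Psi(r)+G_n(r)}\right)dr=\infty.\tag{4}$$

For example, we obtain the following lower bounds on $\operatorname{Ric}$ for large $\rho$.

| Volume hypothesis | Sufficient | Not sufficient |
|---|---|---|
| none (known) | $-C\rho^2\log^2\rho$ | $-\rho^2\log^{2+\varepsilon}\rho$ |
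| $\inf_x V(x,1)>0$, $n\ge3$ | $-C\rho^4\log^2\rho$ | $-\rho^4\log^{2+\varepsilon}\rho$ |
| $\inf_x V(x,1)>0$, $n=2$ | $-\exp(C\rho^2\log\rho)$ | $-\exp(\rho^2\log^{1+\varepsilon}\rho)$ |

Sufficiency of $\int dr/G=\infty$ is Hsu's theorem. Sufficiency in the range $\Psi+G=O(r^2)$ is accessible by Davies's Gaussian method, and I do not claim it as new. To my knowledge, the second integral test in (4), its different form for surfaces, and the necessity of (4) under a volume bound are new. The test follows from a criterion with no curvature hypothesis, Theorem 5.1.

## 2. Proof of Theorem A

**The estimate.** Set $T_0=S_0=0$. If $T_j<\infty$, let $i_j$ be the least index with $X_{T_j}\in U^0_{i_j}$. Let $T_{j+1}$ be the next exit time from $U_{i_j}$, and put $S_{j+1}=S_j+w_{i_j}$. Set $Z_j=e^{S_j-T_j}$, with $Z_j=0$ once $T_j=\infty$.

By (1) and the strong Markov property, $Z$ is a nonnegative supermartingale. Hence
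$$\mathbb P_x\bigl(\sup\nolimits_jZ_j>e^a\bigr)\le e^{-a}.$$
In particular $\sup_j Z_j<\infty$ almost surely.

Suppose that $T_j\uparrow T<\zeta$. Then $X_{T_j}\to X_T\in U_l^0$ for some $l$, so $i_j\le l$ eventually. This gives $S_j\to\infty$ and $Z_j\to\infty$, which has probability zero. So almost surely every $t<\zeta$ lies in some $[T_j,T_{j+1})$. Then
$$D(x,X_t)\le S_j+1\le t+\log Z_j+1,$$
which proves (2).

**Sufficiency.** On $\{\zeta<\infty\}$, almost surely all $T_j$ are finite, $T_j\uparrow\zeta$, and $S_j$ is bounded. Thus $(X_{T_j})$ is a chain of finite cost tending to infinity. This is impossible for a complete cover, which proves 1.

If $D$-balls converge, then $\{D(x,\cdot)\le t+a+1\}\subset W$ for $x$ near $\xi$. By (2), $\mathbb P_x(\tau_W\le t)\le e^{-a}$ for those $x$. Since $a$ is arbitrary, 2 follows.

**Necessity.** Suppose the diffusion is conservative. For each $x$, choose a relatively compact open $U_x\ni x$ with $\mathbb E_xe^{-\tau_{U_x}}<e^{-1}$. By semicontinuity this inequality persists on a neighbourhood $U_x^0\subset U_x$ of $x$. A countable subcover, with all weights $1$, is a complete timed cover.

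Suppose now that the diffusion extends to $(\overline M,\bar d)$. Let $\varepsilon(x)$ be the infimum of the radii of $\bar d$-balls $O$ centred at $x$ with $\mathbb E_xe^{-\tau_O}<e^{-1}$. Then $\varepsilon(x)\to0$ as $x\to\xi\in\partial M$. By exhausting such a ball, we can choose $U_x$ inside the $\bar d$-ball about $x$ of radius $\varepsilon(x)+\bar d(x,\partial M)$. Choose $U_x^0$ inside the ball of radius $\frac12\bar d(x,\partial M)$.

If $y\in U_x^0$, then $\bar d(x,\xi)\le2\bar d(y,\xi)$. So the endpoint of a step tends to $\xi$ when its starting point does. Chains of bounded cost have boundedly many steps, so $D$-balls converge. ∎

**Li's theorems are special cases.** Take a weak uniform cover, with exhaustion $(K_m)$, and let $m$ be least with $U_i\subset K_m$. For $t=c\delta_m\le1$, with $c$ small and fixed, $\mathbb P_x(\tau_{U_i}<t)\le\frac12$ on $U_i^0$. Hence
$$\mathbb E_xe^{-\tau_{U_i}}\le\tfrac12(1+e^{-t})\le e^{-t/4},$$
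and we may take $w_i=c\delta_m/4$.

Each $U_i$ is connected and meets at most one $\partial K_m$. So the level $\min\{m:x\in K_m\}$ varies by at most one on $U_i$, and by at most two in a step. If a chain starts or ends in $K_l$, its $j$-th step counted from that end therefore costs at least $c\delta_{l+2j+1}/4$. These numbers have infinite sum.

Thus the cover is complete, and chains of bounded cost ending in a given compact set have boundedly many steps. If $\delta_m$ is constant, all chains of bounded cost have boundedly many steps. Li's regularity says that a single step preserves convergence to a boundary point. So $D$-balls converge in the settings of her Theorems 4.1 and 3.2.

## 3. Analytic tools

We use three published facts.

**(BG)** (Bishop–Gromov.) If $\operatorname{Ric}\ge-\kappa^2$ on $B(x,R)$ and $r\le R$, then $V(x,R)\le(R/r)^ne^{C_n\kappa R}V(x,r)$.

**(MV)** (Li–Schoen [LS, Theorem 1.2].) If $\operatorname{Ric}\ge-\kappa^2$ on $B(x,6r)$ and $u\ge0$ is subharmonic on $B(x,r)$, then
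$$u(x)^2V(x,r)\le e^{C_n(1+\kappa r)}\int_{B(x,r)}u^2\,d\mu.$$

**(Az)** (Azencott [Az]; see [PS, §3].) Let $K$ be a compact smooth domain and $(\Omega_j)$ a smooth relatively compact exhaustion. Let $h_j$ solve $\Delta h_j=h_j$ on $\Omega_j\setminus K$, with $h_j=1$ on $K$ and $h_j=0$ outside $\Omega_j$. Then $h_j\uparrow h_K$, where $h_K(x)=\mathbb E_xe^{-\tau_{M\setminus K}}\in(0,1]$ and $\Delta h_K=h_K$ off $K$. Brownian motion is Feller if and only if $h_K$ vanishes at infinity.

The function $h_j$ minimizes $\int(|\nabla h|^2+h^2)$ for its boundary values. Comparison with a fixed cutoff function therefore gives $h_K\in L^2(M)$.

The next lemma is an Agmon-type estimate [Ag] applied to a high power of a solution. We will optimize over the power.

**Lemma 3.1.** *Let $h>0$ solve $\Delta h=h$ on an open set $\Omega$. Let $q\ge1$ and $u=h^{q^2}$. Then $u$ is subharmonic. If $f$ is $1$-Lipschitz on $M$, $\{f\ge0\}\subset\Omega$, and $u\in L^2(\{f\ge0\})$, then for $\lambda>0$*
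$$\sinh^2(q\lambda)\int_{\{f\ge\lambda\}}u^2\le\int_{\{0<f<\lambda\}}u^2.$$

*Proof.* The chain rule gives $\Delta u\ge q^2u$. For Lipschitz $\psi$ with compact support in $\Omega$,
$$q^2\int\psi^2u^2\le\int\psi^2u\Delta u=\int|\nabla\psi|^2u^2-\int|\nabla(\psi u)|^2\le\int|\nabla\psi|^2u^2.$$
By completeness and the $L^2$ assumption, cutoffs extend the resulting inequality to $\psi=\sinh(q\min(f_+,\lambda))$. For this function, $|\nabla\psi|^2\le q^2(1+\psi^2)$ on $\{0<f<\lambda\}$, and $\nabla\psi=0$ almost everywhere else. The claim follows. ∎

## 4. Proof of Theorem B

**Part 1.** We first prove a pointwise exit estimate in terms of a volume ratio, in the spirit of Takeda's averaged estimates [Ta].

Fix $x$, take $R$ as in (3), and put $N=N(x,R)\ge1$. The function $h(y)=\mathbb E_ye^{-\tau_{B(x,R)}}$ solves $\Delta h=h$ in $B(x,R)$, and $0<h\le1$. Apply Lemma 3.1 with $f=\frac34R-d(x,\cdot)$ and $\lambda=R/4$. Then apply (MV) on $B(x,s(x))\subset B(x,R/2)$. This gives
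$$h(x)^{2q^2}\le\frac{C_ne^{N}}{\sinh^2(qR/4)}.$$
For a suitable $C_1=C_1(n)$, the right side is at most $e^{-qR/4}$ whenever $qR\ge C_1N$. With $q=\max(1,C_1N/R)$ we get $h(x)\le e^{-R/(8q)}$. Hence, for some $c_n\in(0,1)$,
$$h(x)<e^{-w_x},\qquad w_x=c_n\min(1,R,R^2/N).$$

This inequality persists on a neighbourhood $U_x^0$ of $x$. Put $U_x=B(x,R)$ and pass to a countable subcover. We obtain a timed cover. By (3), the $d_\sigma$-diameter of $\overline{U_x}$ is at most
$$\frac{2C_0R^2}{R^2+N}\le2C_0\min(1,R,R^2/N).$$
Therefore $d_\sigma\le(2C_0/c_n)D$, and $D$-balls converge.

Every $d_\sigma$-ball is relatively compact. Otherwise a ball of radius $R'$ about some $z$ would accumulate at some $\xi\in\partial M$. Points arbitrarily close to $\xi$ would then have $z$ in their $R'$-balls, contrary to ball convergence. So the cover is complete, and Theorem A applies.

If $\sigma^{-2}g$ is complete, its balls converge in the one-point compactification. This gives the last assertion.

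**Part 2.** Inclusion of balls shows that $s$ is $\frac16$-Lipschitz. Take $R=2s(x)$. Then $N(x,R)\le C_n$ by (BG), and $s\le\frac43s(x)$ on $B(x,R)$. So $1/s$ is a speed bound.

In the second case $1/s\le C'G(\rho+6)$, so $G(\rho+6)$ is a speed bound too.

In the third case take $R=2+\frac12(1+\rho(x))^{\beta/2}$. By (BG),
$$\log\frac{V(x,1)}{V(x,s(x))}\le C'(1+\rho(x))^\beta.$$
With the volume assumption this gives $N(x,R)\le C''R^2$. Since $\beta\le2$, we have $1+\rho\ge(1+\rho(x))/6$ on $B(x,R)$. This proves (3).

**Part 3.** Take a rotationally symmetric metric on $\mathbb R^n$ which for large $r$ equals
$$dr^2+\exp\Bigl(\frac2{n-1}\int_0^rG\Bigr)g_{S^{n-1}}.$$
Then $\operatorname{Ric}\ge-CG(r)^2$, and $\Delta r=G(r)$ for large $r$. By parts 1 and 2, Brownian motion is conservative and Feller.

Let $\Phi(r)=\int_0^r1/G$. Let $F$ be a smooth complex function equal to $e^{i\Phi(r)}$ outside a compact set. Let $\overline M$ be the closure of the graph of $F$ in $(M\cup\{\infty\})\times\mathbb C$. Then $F$ extends continuously to $\overline M$.

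For large $r$,
$$\Delta F=\bigl(i-iG'/G^2-G^{-2}\bigr)F.$$
So $\Delta F=iF+E$ with $E\in C_0(M)$. By Dynkin's formula,
$$P_tF-e^{it}F=\int_0^te^{i(t-t')}P_{t'}E\,dt',$$
and the right side vanishes at infinity. Since $|F|=1$ on $\partial M$, property $C_*$ fails.

On the other hand, the gradient of $\Phi$ has norm $\sigma/G$ in the metric $\sigma^{-2}g$, and $\Phi$ is proper. Suppose $\sigma/G\to0$. Then $d_\sigma$-balls of fixed radius go to infinity with their centres, and the oscillation of $F$ on them tends to zero. So they converge in $\overline M$. ∎

## 5. Sufficiency in Theorem C

### 5.1 A criterion without curvature

For an annulus $A=\{a\le\rho\le b\}$, define its *thickness* by
$$\theta(A)=\inf_u\int_Au^2\,d\mu.$$
The infimum is over smooth subharmonic functions $u\ge0$ near $A$ with $u\ge1$ along some path in $A$ from $\{\rho=a\}$ to $\{\rho=b\}$. By (MV) and compactness, $\theta(A)>0$.

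**Theorem 5.1.** *Let $0<a_1<b_1<a_2<b_2<\cdots$, and put $A_k=\{a_k\le\rho\le b_k\}$ and $d_k=a_k-b_{k-1}$. If*
$$\sum_{k\ge2}\frac{d_k^2}{\log(2+1/\theta(A_k))}=\infty,$$
*then Brownian motion is Feller.*

The series is a counterpart, for thin regions, of the series in the proof of Grigor'yan's test [Gr].

*Proof.* Let $h=h_K$ for a small closed ball $K\subset\{\rho<a_1\}$, and put $m(r)=\sup_{\rho\ge r}h$. Suppose that Brownian motion is not Feller. By (Az), $m(r)\downarrow m_\infty>0$. Write $m_k=m(b_k)$ and $L_k=\log(2+1/\theta(A_k))$.

Let $0<\alpha<m_k$. Some $h_j$ exceeds $\alpha$ at a point with $\rho\ge b_k$. By the maximum principle, the component of $\{h_j>\alpha\}$ containing that point meets $K$. So $h>\alpha$ along a path crossing $A_k$. Use $(h/\alpha)^{q^2}$ in the definition of thickness and let $\alpha\uparrow m_k$. For every $q\ge1$ we get
$$\theta(A_k)\,m_k^{2q^2}\le\int_{A_k}h^{2q^2}.$$
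Lemma 3.1, with $f=\rho-b_{k-1}$ and $\lambda=d_k$, gives
$$\sinh^2(qd_k)\int_{A_k}h^{2q^2}\le m_{k-1}^{2q^2-2}\|h\|_2^2.$$
Hence
$$\left(\frac{m_k}{m_{k-1}}\right)^{2q^2}\le\frac{m_\infty^{-2}\|h\|_2^2\,e^{L_k}}{\sinh^2(qd_k)}.$$

Since $L_k\ge\log2$, there is a constant $C$, independent of $k$, such that the right side is at most $e^{-qd_k}$ whenever $qd_k\ge CL_k$. Taking $q=\max(1,CL_k/d_k)$ gives
$$\log\frac{m_{k-1}}{m_k}\ge\frac12\min\left(d_k,\frac{d_k^2}{CL_k}\right).$$
The left sides are summable because $m_\infty>0$. If the minimum equals $d_k$, then $d_k\ge C\log2$, so this happens only finitely often. Thus $\sum d_k^2/L_k<\infty$, a contradiction. ∎

### 5.2 Thickness of annuli

**Proposition 5.2.** *Let $A=\{a\le\rho\le a+12\}$. Suppose that $\operatorname{Ric}\ge-\kappa^2$ and $V(\cdot,1)\ge v$ on $A$, where $\kappa\ge1$. Then $\theta(A)\ge e^{-C_n\kappa}v$. If $n=2$, then also $\theta(A)\ge c\min(\kappa^{-2},v)$, with $c>0$ absolute.*

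The first bound is (MV) with $r=1$, applied at a point of the crossing path where $\rho=a+6$. The second uses the fact that a collapsed surface looks one-dimensional.

**Lemma 5.3.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $M$ be a complete noncompact surface with curvature at least $-\lambda^{-2}$ on $B(y,\lambda/\varepsilon_0)$ and with $V(y,\lambda)\le\varepsilon_0\lambda^2$. Then there is a map $\pi:B(y,20\lambda)\to\mathbb R$ that changes every distance by at most $\lambda/100$.*

*Proof.* Rescale so that $\lambda=1$. Suppose that $(M_j,y_j)$ is a counterexample for $\varepsilon_0=1/j$. We use the standard compactness and collapsing theorems for lower sectional curvature bounds ([BGP]; [BBI, Chapter 10]). A subsequence converges in the pointed Gromov–Hausdorff sense to a complete Alexandrov space $Y$ of curvature at least $-1$. Since $V(y_j,1)\to0$, we have $\dim Y\le1$.

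Each $M_j$ contains a ray from $y_j$, so $Y$ is unbounded. Hence $Y$ is a line or a half-line. For large $j$, a Gromov–Hausdorff approximation provides $\pi$, a contradiction. ∎

*Proof of Proposition 5.2 for $n=2$.* Let $u$ be admissible for $\theta(A)$, and put $\lambda=\varepsilon_0/(100\kappa)$. Choose points $y_0,\dots,y_L$ of the crossing path, joining its endpoints, with $d(y_j,y_{j+1})\le\lambda$ and with $L$ minimal. By minimality,
$$d(y_j,y_l)>\lambda\qquad\text{if }|j-l|\ge2.\tag{5}$$
Choose $y_*$ among these points with $|\rho(y_*)-a-6|\le\lambda$, and let $I=\{i:d(y_i,y_*)\le2\}$. For $i\in I$ we have $B(y_i,3)\subset A$ and $12\le i\le L-12$.

If $V(y_i,\lambda)>\varepsilon_0\lambda^2$ for some $i\in I$, then (MV) gives $\int_Au^2\ge c\kappa^{-2}$. So assume that Lemma 5.3 applies at every $y_i$ with $i\in I$. We claim that
$$B(y_*,1)\subset\bigcup_{i\in I}B(y_i,2\lambda).\tag{6}$$

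Suppose not. By continuity along a geodesic from $y_*$, some $z\in B(y_*,1)$ has distance exactly $2\lambda$ from $\{y_0,\dots,y_L\}$. This distance is attained at some $y_i$ with $i\in I$. Take $\pi$ from Lemma 5.3 at $y_i$. Put $\eta=1/100$ and $t_j=(\pi(y_j)-\pi(z))/\lambda$ for $|j-i|\le12$. Then
$$|t_j|\ge2-\eta,\qquad|t_i|\le2+\eta,\qquad|t_{j+1}-t_j|\le1+\eta.$$
So all $t_j$ have the same sign, which we may take to be positive.

By (5), $|t_j-t_l|\ge1-\eta$ when $|j-l|\ge2$. Hence one of $t_i,t_{i+2},\dots,t_{i+12}$ exceeds $7$, and so does one of $t_i,t_{i-2},\dots,t_{i-12}$. Following the sequence forwards from $i$, we find $j>i$ with $4\le t_j\le5+\eta$. Following it backwards, we find $l<i$ with $|t_l-t_j|\le(1+\eta)/2$. Since $j-l\ge2$, this is a contradiction. This proves (6).

By (5), no point lies in more than two of the balls $B(y_i,\lambda/2)$. Using (6), (BG), (MV) and $u(y_i)\ge1$, we obtain
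$$v\le\sum_{i\in I}V(y_i,2\lambda)\le C\sum_{i\in I}V(y_i,\lambda/2)\le C'\sum_{i\in I}\int_{B(y_i,\lambda/2)}u^2\le2C'\int_Au^2.\qquad∎$$

### 5.3 Conclusion

Let $M\in\mathcal M_n(G,\Psi)$, and assume (4). If $\int^\infty dr/G=\infty$, Hsu's theorem applies.

Otherwise $\int^\infty r\,dr/(\Psi+G_n)=\infty$. Take $A_k=\{2^k\le\rho\le2^k+12\}$ for $k\ge5$. The gaps satisfy $d_k\ge2^{k-3}$, and Proposition 5.2 gives
$$\log(2+1/\theta(A_k))\le C(\Psi+G_n)(2^{k+1}).$$
Since $\Psi+G_n$ is nondecreasing, $\sum_k4^k/(\Psi+G_n)(2^{k+1})=\infty$. By Theorem 5.1, Brownian motion is Feller. ∎

## 6. Necessity in Theorem C

Assume that the integral in (4) converges. Rapidly narrowing cusps are the classical non-Feller examples [Az, PS]. We add volume to such a cusp, within the curvature bound, while keeping a fast route back from infinity.

### 6.1 The profile

The function $F=\min(rG,\Psi+G_n)$ is positive and nondecreasing on $[1,\infty)$, and $\int_1^\infty r\,dr/F<\infty$.

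**Lemma 6.1.** *There is a smooth increasing function $\phi$ with $\int_2^\infty dr/\phi'<\infty$ such that, for $r\ge2$,*
$$\frac12\le\frac{r\phi''}{\phi'}\le\frac32,\qquad cr^2\le\phi(r)\le r\phi'(r)\le\frac16F(r/2),\qquad\phi(2r)\le6\phi(r).$$

*Proof.* The numbers $c_j=4^j/F(2^{j-1})$, $j\ge1$, are summable. For $r>0$ put
$$\omega(r)=\sum_{j\ge1}\frac{c_j}{(r/2^j)^{1/2}+(2^j/r)^{1/2}},\qquad\phi(r)=\int_0^r\frac{x\,dx}{72\,\omega(x)}.$$
The function $\omega$ is smooth and bounded, with $|r\omega'|\le\omega/2$ and $\int_0^\infty\omega\,dr/r=\pi\sum c_j$. This gives the integrability of $1/\phi'$, the bounds on $r\phi''/\phi'$, and $\phi\ge cr^2$. It follows that $\phi\le r\phi'$ and $\phi(2r)\le2^{5/2}\phi(r)$.

On $[2^j,2^{j+1}]$ we have $\omega\ge c_j/3$. So there $r\phi'\le F(2^{j-1})/6\le F(r/2)/6$. ∎

In particular, $\phi'$ grows at most polynomially, and
$$0<\phi''\le\phi'\le G(r/2)\qquad(r\ge2).\tag{7}$$
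Fix a large integer $r_0$ with $J:=\int_{r_0}^\infty dr/\phi'\le1/100$. Let $S$ be the set of integers $k>r_0$ with $G_n(k/2)\ge\Psi(k/2)$. For integers $k>r_0$, the lemma gives
$$\phi(k)\le\tfrac13G_n(k/2)\quad(k\in S),\qquad\phi(k+1)\le2\Psi(k/2)\quad(k\notin S).\tag{8}$$

Let $\mathbb T=\mathbb R/\mathbb Z$. We will define a metric on $[r_0,\infty)\times\mathbb T^{n-1}$ and extend it smoothly over a cap $K=D^2\times\mathbb T^{n-2}$ containing $o$. In both constructions $|\nabla r|\le1$, so the manifold is complete and $\rho\ge r-r_0$. It suffices to check the curvature and volume bounds for large $r$, where $(r+1)/2\le\rho$.

### 6.2 Dimensions $n\ge3$

Use coordinates $(r,y,z,z')$, with $y,z\in\mathbb T$ and $z'\in\mathbb T^{n-3}$. Let $\chi:\mathbb R\times\mathbb T\to[0,1]$ be smooth, supported in $\{|r|,|y|<1/4\}$, and equal to $1$ on $\{|r|,|y|\le1/8\}$. Define
$$f(r,y)=\phi(r)\Bigl(1-\sum_{k\in S}\chi(r-k,y)\Bigr),\qquad g=dr^2+dy^2+e^{-2f}dz^2+|dz'|^2.$$

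**Curvature.** This is a warped product with flat base and one-dimensional fibre. So $|\operatorname{Ric}|\le C(|\nabla f|^2+|\nabla^2f|)$, with derivatives taken in the base. For $k\in S$ and $|r-k|\le1/4$, (8) gives $\phi(r)\le6\phi(k)\le2G(k/2)$. With (7), we obtain $|\operatorname{Ric}|\le CG((r+1)/2)^2$.

**Volume.** Since $f\ge0$, the metric $g$ is at most the flat product metric. Let $k$ be an integer nearest to $r(x)$. Then $B(x,1)$ contains all points with $|r-k|,|y|\le1/20$ whose coordinates $(z,z')$ are within flat distance $1/5$ of those of $x$.

On this set the volume density $e^{-f}$ equals $1$ if $k\in S$. It is at least $e^{-2\Psi(k/2)}$ if $k\notin S$. Hence $M\in\mathcal M_n(G,\Psi)$.

**Failure of the Feller property.** The volume growth is at most linear, so Brownian motion is conservative [Gr]. In the strip $\Sigma=\{r>r_0,\ |y-\frac12|<\frac14\}$, the Laplacian acts on functions of $(r,y)$ as
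$$\partial_r^2-\phi'\partial_r+\partial_y^2.$$
The function $\Theta(r)=\int_{r_0}^r1/\phi'$ takes values in $[0,J]$. In $\Sigma$ we have $\Delta\Theta\le-1$ and $\Delta(y-\frac12)^2=2$.

Start at any $x\in\Sigma$ with $y=\frac12$. Dynkin's formula for $\Theta$ gives $\mathbb E_x\tau_\Sigma\le J$. Dynkin's formula for $(y-\frac12)^2$ then shows that the probability of leaving through the sides of $\Sigma$ is at most $32J$. So $K$ is reached by time $1$ with probability at least $1-33J>\frac12$, however large $r(x)$ is. By (Az), Brownian motion is not Feller.

For $\Psi\equiv1$, this example has one end, linear volume growth, and unit balls whose volumes lie between two positive constants. Compare the questions on volume conditions in [PS, §10].

### 6.3 Dimension two

Start with the cusp
$$g_0=dr^2+e^{-2\phi}dy^2=e^{-2\phi}(dt^2+dy^2),\qquad t(r)=\int_{r_0}^re^\phi.$$
Its curvature is $\mathcal K_0=\phi''-\phi'^2\ge-G(r/2)^2$. For each $k\in S$ we add a bubble behind a thin neck, by a conformal change.

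Put $p=\phi(k)$ and $\ell=e^{3p/2}$. Let $D_k$ be the disc of radius $1/4$ about $(t(k),0)$ in the coordinates $(t,y)$. On $D_k$ write
$$t-t(k)+iy=\tfrac14e^{-v+i\alpha},\qquad v\ge0.$$
Both $dr/dt=e^{-\phi}$ and $d\phi/dt=\phi'e^{-\phi}$ tend to zero. So, for $r_0$ large, $|r-k|\le1/100$ and $|\phi-p|\le1$ on $D_k$. Also, all circles $\{r=\text{const}\}$ then have $g_0$-length at most $1/100$.

Let $c_0$ be a large absolute constant, fixed below, and take $r_0$ so large that $p>c_0+1$. Let $\beta$ be the continuous piecewise linear function on $\mathbb R$ with $\beta(0)=0$ and the following slopes.

| Interval | $v<p$ | $p<v<p+\ell$ | $p+\ell<v<3p+\ell-c_0$ | $v>3p+\ell-c_0$ |
|---|---|---|---|---|
| Slope | $-1$ | $0$ | $1$ | $-1$ |

Thus $\beta=-p$ on the second interval, and $\beta$ rises to $p-c_0$ on the third.

Let $\gamma$ be the convolution of $\beta(v)+v$ with a fixed mollifier supported in $[-1,1]$. Then $\gamma\ge0$, $|\gamma-\beta-v|\le2$ and $|\gamma''|\le C$. Moreover, $\gamma$ vanishes near $v=0$ and is constant for large $v$.

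Set $g=e^{2\gamma(v)}g_0$ on each $D_k$, and $g=g_0$ elsewhere. This is a smooth metric with $g\ge g_0$. On $D_k$,
$$g=\Lambda^2(dv^2+d\alpha^2),\qquad C^{-1}e^{\beta(v)-p}\le\Lambda\le Ce^{\beta(v)-p},\tag{9}$$
with $C$ absolute.

**Curvature.** On the support of $\gamma''$ we have $\beta\ge-p$. So the curvature on $D_k$ satisfies
$$e^{-2\gamma}\mathcal K_0-\Lambda^{-2}\gamma''\ge-G(r/2)^2-Ce^{4p}.$$
By (8), $e^{4p}\le G(k/2)^2$. This is the required bound.

**Volume.** By (9), each radius of $D_k$ has $g$-length at most
$$Ce^{-p}\bigl(1+\ell e^{-p}+2e^{p-c_0}\bigr)\le2C\bigl(e^{-p/2}+e^{-c_0}\bigr).$$
Choose $c_0$, and then $r_0$, so that this is at most $1/10$. The region near the peak of $\beta$ gives $\mu(D_k)\ge ce^{-2c_0}$.

Let $k$ be an integer nearest to $r(x)$. If $k\in S$, then $x$ is within distance $0.51$ of $D_k$, so $B(x,1)\supset D_k$. If $k\notin S$, then $B(x,1)\supset\{|r-k|\le1/4\}$, which has area at least $\frac12e^{-2\Psi(k/2)}$ by (8). Hence $M\in\mathcal M_2(G,\Psi)$.

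**Failure of the Feller property.** Let $h=h_K$, and suppose that $h$ vanishes at infinity. By conformal invariance,
$$(\partial_t^2+\partial_y^2)h\,dt\,dy=h\,d\mu.$$
So $\bar h(t)=\int_{\mathbb T}h\,dy$ is convex, with $\bar h(0)=1$ and $\bar h(\infty)=0$. Therefore
$$1=\int_0^\infty t\,\bar h''(t)\,dt=\int_{M\setminus K}t\,h\,d\mu.\tag{10}$$

Since $h\le1$ and $\phi$ is convex, the complement of the discs contributes at most
$$\int_{r_0}^\infty t(r)e^{-\phi(r)}dr=\int_{r_0}^\infty e^{\phi(x)}\int_x^\infty e^{-\phi(r)}\,dr\,dx\le\int_{r_0}^\infty\frac{dx}{\phi'(x)}=J.$$

In $D_k$, put $H(v)=\int_0^{2\pi}h\,d\alpha\in[0,2\pi]$. For $0\le v_0\le\ell$, the divergence theorem gives
$$-H'(v_0)=\int_{\{v\ge v_0\}}h\,d\mu\ge\int_{\{v\ge\ell\}}h\,d\mu.$$
Integrating over $v_0$, we get $\int_{\{v\ge\ell\}}h\,d\mu\le2\pi/\ell$. By (9), the rest of $D_k$ has area at most $Ce^{-2p}(1+\ell e^{-2p})\le2Ce^{-2p}$. Since $t\le ke^p$ on $D_k$,
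$$\int_{D_k}t\,h\,d\mu\le Cke^{-\phi(k)/2}.$$

The right side of (10) is therefore at most
$$J+C\sum_{k>r_0}ke^{-\phi(k)/2}.$$
Since $\phi(k)\ge ck^2$, this is less than $1$ for large $r_0$, a contradiction. By (Az), Brownian motion on this surface, which is diffeomorphic to $\mathbb R^2$, is not Feller. This completes the proof of Theorem C. ∎
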